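# The exact failure exponent and the sharp distortion threshold of reference-based sequence reordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memoryless sequence is cut into $M$ fragments of length $L=\beta\log M$. The fragments are shuffled and must be reordered using a noisy reference. Weinberger and Shomorony bounded the probability that maximum likelihood misplaces a fraction $\xi$ of the fragments, and left its exponent open. We determine this exponent for every nondegenerate finite-alphabet source and every $\beta>1/I(X;Y)$. We also determine the tail exponent of the number of errors at sublinear scales, and hence the typical number of errors. For $\beta<1/I(X;Y)$ we find the optimal trade-off between distortion and failure level, which they also left open.

## 1. Introduction

### 1.1 Model

Let $P$ be a distribution on a finite set $\mathcal X\times\mathcal Y$, with fully supported marginals. For a distribution $V$ on this set, write $H(V)$ for its entropy and $I(V)$ for its mutual information, and put
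$$\ell(V)=\sum V\log P,\qquad D(V)=D(V\|P)=-H(V)-\ell(V).$$
Logarithms are natural. We assume $0<I(P)<H(P_X)$. This excludes only a reference that is independent of the source or determines it.

The pairs $Z_i=(X_i,Y_i)\in\mathcal X^L\times\mathcal Y^L$, $i\in[M]$, are independent with law $P^{\otimes L}$. All limits are taken as $L\to\infty$ with $(\log M)/L\to R=1/\beta$.

A *decoder* observes $(Y_1,\dots,Y_M)$ and the multiset $\{X_i\}$, and outputs $\hat X_1,\dots,\hat X_M\in\mathcal X^L$. It is a *reordering* if its output is a rearrangement of the multiset. An *ML decoder* is any reordering that maximizes $\prod_iP^{\otimes L}(\hat X_i,Y_i)$, with any tie-breaking rule based on the observation. Let
$$N=\#\{i:\hat X_i\ne X_i\},\qquad \mathsf{FP}(\xi)=\mathbb P(N\ge\xi M).$$
Given $\Delta:\mathcal X^2\to[0,\infty)$, extended to words by averaging, $\mathsf{FP}(\delta,\xi)$ is the probability that $\Delta(X_i,\hat X_i)\ge\delta$ for at least $\xi M$ indices.

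Let $S(x,y)=\sqrt{P(x,y)}$ and $A=SS^{\mathsf T}$, and let $\lambda$ be the largest eigenvalue of $A$. Set
$$\psi_2=-\tfrac12\log\operatorname{tr}A^2,\qquad \psi_\infty=-\log\lambda .$$
This $\psi_2$ is the quantity $\psi_2(P_{XY})$ of [1].

### 1.2 Previous results

For $\beta>1/\psi_2$, Weinberger and Shomorony [1, Theorems 1 and 3] proved that ML satisfies
$$\beta\psi_2-1-o(1)\ \le\ \frac{-\log \mathsf{FP}(\xi)}{\xi M\log M}\ \le\ \beta\psi_2+o(1).\tag{1}$$
The second inequality needs additional assumptions on $P$. For $\beta<1/H(P_X)$ they showed that $\mathsf{FP}(\delta,\xi)\to0$ if $\xi>H(P_X)/d^*(\delta)$, where $d^*(\delta)$ is the least Bhattacharyya distance at distortion at least $\delta$ [1, Theorem 6]. They asked for the true exponent in (1), for the optimal $(\delta,\xi)$ trade-off, and whether that trade-off depends on $\beta$.

Recovering the permutation, rather than the sequence, is known as database alignment or bee identification. Cullina, Mittal and Kiyavash [2] used the spectrum of $A$ to show that the threshold for exact recovery is $R=\psi_2$. Shirani, Garg and Erkip [3] showed that the threshold for a vanishing fraction of errors is $R=I(P)$. The exponent bounds in [4, 5] concern exact recovery or a fixed number of errors.

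More is known for Gaussian data.

- In logarithmic dimension, Kunisky and Niles-Weed [6] found the typical polynomial number of ML errors in the analogue of the range $\psi_2<R<\psi_\infty$. They identified the competition between transpositions and long cycles.
- For weakly correlated features, Dai, Cullina and Kiyavash [7] obtained polynomial error rates, including a jump, throughout the intermediate range.
- In dimension $\omega(\log M)$, Wee, Yang, Fan and Mao [8] proved an all-or-nothing transition.

I know of no earlier determination of the exponent in (1) or of the optimal trade-off.

### 1.3 New results

For $r\ge0$ define
$$G_\infty(r)=\min_V\big\{D(V)+\max(I(V),r)\big\},\qquad r_1=\min\{r\ge0:G_\infty(r)\le\psi_2+r/2\},$$
$$G(r)=\begin{cases}\psi_2+r/2,& r\le r_1,\\ G_\infty(r),& r\ge r_1.\end{cases}$$
Computing $G_\infty(r)$ is a convex program. The function $G_\infty(r)-r$ has the form of the classical random-coding exponent [9].

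**Theorem 1.**

(a) Let $1\le k\le M$ and $\theta=e|\mathcal X|LM\exp\{-LG(\frac{\log k}{L})\}$. If $\theta<1$, every ML decoder satisfies $\mathbb P(N\ge k)\le\theta^k/(1-\theta)$.

For (b) and (c), let $k\to\infty$ with $(\log k)/L\to r$ and $\limsup k/M<1$.

(b) If $G(r)>R$, every ML decoder satisfies
$$\mathbb P(N\ge k)=\exp\{-kL\,(G(r)-R+o(1))\}.$$
If also $G(r)\neq\psi_\infty$, the lower bound on this probability holds for every reordering.

(c) If $G(r)<R$, then $\mathbb P(N\ge k)\to1$ for every decoder.

The next two corollaries follow directly from Theorem 1 and the properties of $G$ in Lemma 5(ii).

**Corollary 2 (exact exponent).** For $\beta>1/I(P)$ and $0<\xi<1$, every ML decoder satisfies
$$\lim\frac{-\log\mathsf{FP}(\xi)}{\xi M\log M}=\beta G(1/\beta)-1>0 .$$
This value lies strictly between $\beta\psi_2-1$ and $\beta\psi_2$, so neither bound in (1) is tight.

**Corollary 3 (typical number of errors).** Let $\psi_2<R<I(P)$ and $R\ne\psi_\infty$, and let $r^*$ be the unique solution of $G(r^*)=R$. For ML, $\log N/\log M\to r^*/R$ in probability. No decoder achieves a smaller power of $M$.

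For the distortion problem, let $\Pi_R$ be the set of couplings $U$ of $P_X$ and $P_Y$ with $I(U)\le R$. Define
$$\bar\Delta(U)=\sum_{x,\hat x,y}U(\hat x,y)P(x|y)\Delta(x,\hat x),\qquad \delta^*(R)=\min_{U\in\Pi_R}\bar\Delta(U).$$
This is a distortion–rate function with a prescribed output marginal, of the kind studied in [10].

**Theorem 4 (sharp distortion threshold).** Let $\beta<1/I(P)$ and $0<\xi<1$.

(a) For every decoder, $N/M\to1$ in probability.

(b) If $\delta<\delta^*(R)$, then $\mathsf{FP}(\delta,\xi)\to1$ for every reordering.

(c) If $\delta>\delta^*(R)$, then $\mathsf{FP}(\delta,\xi)\to0$ for some polynomial-time reordering.

(d) Suppose that $P>0$ and that $\ell$ has a unique maximizer $U_R$ on $\Pi_R$. For ML, $\mathsf{FP}(\delta,\xi)$ tends to $1$ if $\delta<\bar\Delta(U_R)$ and to $0$ if $\delta>\bar\Delta(U_R)$.

Thus the optimal distortion threshold does not depend on $\xi$. As the next example shows, it does depend on $\beta$.

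**Example.** Take a uniform bit observed through a binary symmetric channel with crossover probability $0.1$. Then $\psi_2\approx0.1928$, $\psi_\infty\approx0.2231$, $I(P)\approx0.3681$ and $r_1\approx0.0606$. The function $G$ equals $\psi_\infty$ from $r_1$ to about $0.1308$.

| $\beta$ | bounds (1) | exact exponent |
|---|---|---|
| 20 | $[2.857,\ 3.857]$ | $3.357$ |
| 10 | $[0.928,\ 1.928]$ | $1.231$ |
| 6 | $[0.157,\ 1.157]$ | $0.369$ |
| 4 | not applicable | $0.074$ |

As $\beta$ decreases through $1/\psi_\infty$, the typical number of errors jumps from about $M^{0.27}$ to about $M^{0.59}$.

For Hamming distortion, $\delta^*(R)=0.1+0.8a$, where $a\le\frac12$ has binary entropy $(\log2-R)_+$. ML attains this threshold. The sufficient condition of [1, Theorem 6] is vacuous for this source.

**Conventions.** Functions of letters, other than $\Delta$, are extended to words multiplicatively. We use the standard type estimates [9, Chapter 2]. There are polynomially many types. Up to factors polynomial in $L$, a (conditional) type class has size $e^{LH}$ and probability $e^{-LD}$, for the corresponding entropy $H$ and divergence $D$. "Whp" means with probability tending to one.

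## 2. The function $G$

Choose a connected component of the bipartite support graph of $P$ on which $S$ has operator norm $\sqrt\lambda$. By Perron–Frobenius there are positive unit vectors $u,v$ on this component with $Sv=\sqrt\lambda\,u$ and $S^{\mathsf T}u=\sqrt\lambda\,v$. Then
$$W_0(x,y)=S(x,y)u(x)v(y)/\sqrt\lambda$$
is a distribution with marginals $u^2$ and $v^2$.

Call a law $Q$ of four letters $(\mathsf X_1,\mathsf Y_1,\mathsf X_2,\mathsf Y_2)$ *symmetric* if it is invariant under $\mathsf X_1\leftrightarrow\mathsf X_2$ and, separately, under $\mathsf Y_1\leftrightarrow\mathsf Y_2$. All four pairs $(\mathsf X_a,\mathsf Y_b)$ then have the same law $V_Q$. Put $J_Q=I(\mathsf X_1\mathsf Y_1;\mathsf X_2\mathsf Y_2)$, so that $J_Q\ge I(V_Q)$.

The law $Q^*=e^{2\psi_2}\prod_{a,b}S(x_a,y_b)$ is symmetric. Write $V^*=V_{Q^*}$ and $J^*=J_{Q^*}$. For symmetric $Q$ we have $\mathbb E_Q\log Q^*=2\psi_2+2\ell(V_Q)$, and hence
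$$D(V_Q)+\tfrac12J_Q=\tfrac12D(Q\|P\otimes P)=\psi_2+\tfrac12D(Q\|Q^*).\tag{2}$$

**Lemma 5.**

(i) The function $D+I$ is convex. Its minimum is $\psi_\infty>\psi_2$, attained at $W_0$.

(ii) We have $0<r_1\le J^*$ and $G\le G_\infty$. The function $G$ is nondecreasing and 1-Lipschitz, and takes each value other than $\psi_\infty$ at most once. Also, $G(r)>r$ if and only if $r<I(P)$.

(iii) Every symmetric $Q$ satisfies $D(V_Q)+\frac12(J_Q-r)_+\ge G(r)-r$.

(iv) If $r<r_1$, then $\psi_2+r/2<D(V^*)+I(V^*)$.

*Proof.* (i) Convexity follows from $D+I=-\ell-H(\mathsf X|\mathsf Y)-H(\mathsf Y|\mathsf X)$. By Jensen's inequality,
$$D(V)+I(V)=-2\sum V\log\frac{S\sqrt{V_XV_Y}}{V}\ge-2\log\sum S\sqrt{V_XV_Y}\ge-\log\lambda,$$
with equality at $W_0$. Since $P$ is not a product, $A$ has rank at least two, so $\operatorname{tr}A^2>\lambda^2$.

(ii) The function $\max(D+I,D+r)$ is jointly convex in $(V,r)$. So $G_\infty$ is convex, nondecreasing and 1-Lipschitz, with $G_\infty(0)=\psi_\infty>\psi_2$. In particular it is strictly increasing wherever it exceeds $\psi_\infty$. By (2),
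$$G_\infty(J^*)\le D(V^*)+J^*=\psi_2+J^*/2 .$$
Thus $0<r_1\le J^*$, and the two formulas for $G$ agree at $r_1$. Clearly $G_\infty(r)>r$ exactly when $r<I(P)$. For $r<r_1$,
$$G_\infty(r)>G(r)=D(V^*)+\tfrac12(J^*+r)>D(V^*)+r.\tag{3}$$
All the assertions in (ii) follow.

(iii) If $J_Q\le r$, then $I(V_Q)\le r$, so $D(V_Q)\ge G_\infty(r)-r$.

If $r\le J^*$, the left side is at least $\psi_2-r/2$ by (2). This suffices, because convexity gives $G_\infty(r)\le\psi_2+r/2$ on $[r_1,J^*]$.

If $J^*<r<J_Q$, move $Q$ along the segment towards $Q^*$ until $J_Q=r$. By (2) this does not increase the left side, and the first case applies.

(iv) Combine (3) with $G_\infty(r)\le D(V^*)+\max(I(V^*),r)$. ∎

## 3. The upper bound

The Bhattacharyya union bound over permutations diverges when $R>\psi_\infty$. Instead, we condition on the error event and bound the entropy of the conditioned data in two ways. The next lemma shows that cycles of intermediate length are never cheaper than both transpositions and very long cycles. Write $E(r)=G(r)-r$.

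**Lemma 6.** Let $K\ge2$, and let $Q$ be a law of $(\mathsf X_j,\mathsf Y_j)_{j\in\mathbb Z/K}$ that is invariant under $j\mapsto j+1$. Let $V$ and $V'$ be the laws of $(\mathsf X_1,\mathsf Y_1)$ and $(\mathsf X_2,\mathsf Y_1)$, and suppose $\ell(V')\ge\ell(V)>-\infty$. Put
$$h=\min\{H(V),\ H(Q)/K+(1-1/K)r\}.$$
Then $-\ell(V)-h\ge E(r)$.

*Proof.* If $I(V)\le r$, then $-\ell(V)-h\ge D(V)\ge E(r)$. So assume $I(V)>r$.

Each block $(\mathsf Y_j,\mathsf X_{j+1})$ has entropy $H(V')$, and consecutive blocks have mutual information at least $I(V)$. The chain rule gives $H(Q)\le KH(V')-(K-1)I(V)$. Therefore $h\le H(V')$.

View the variables as the vertices of the cycle $\mathsf X_1\mathsf Y_1\mathsf X_2\cdots\mathsf X_K\mathsf Y_K$. Let $\bar Q$ be the average of $Q$ over the rotations and reflections that preserve the two vertex classes. Under $\bar Q$, every edge has law $\bar V=(V+V')/2$. We have $\ell(\bar V)\ge\ell(V)$. By concavity, $H(\bar V)\ge h$ and $H(\bar Q)\ge H(Q)$. Hence
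$$-\ell(V)-h\ge D(\bar V)+\big(H(\bar V)-H(\bar Q)/K-(1-1/K)r\big)_+.\tag{4}$$

Under $\bar Q$, the triples $(\mathsf X_j,\mathsf Y_j,\mathsf X_{j+1})$ have a common law, which is symmetric in its two ends. Adjoin to $(\mathsf X_1,\mathsf Y_1,\mathsf X_2)$ a conditionally independent copy of $\mathsf Y_1$ given $(\mathsf X_1,\mathsf X_2)$. The result is a symmetric law $Q'$ with $V_{Q'}=\bar V$. The chain rule gives
$$\begin{aligned}H(\bar Q)&\le H(\mathsf X_1\mathsf Y_1\mathsf X_2)+\sum_{j=2}^{K-1}\big[H(\mathsf Y_j|\mathsf X_j)+H(\mathsf X_{j+1}|\mathsf Y_j)\big]+H(\mathsf Y_K|\mathsf X_K\mathsf X_1)\\&=H(Q')+(K-2)\big(H(\bar V)-I(\bar V)\big).\end{aligned}$$
Since $H(Q')=2H(\bar V)-J_{Q'}$, the expression inside $(\cdot)_+$ in (4) is at least
$$\frac2K\cdot\frac{J_{Q'}-r}2+\Big(1-\frac2K\Big)\big(I(\bar V)-r\big)\ \ge\ \min\Big\{\frac{J_{Q'}-r}2,\ I(\bar V)-r\Big\}.$$
Now apply Lemma 5(iii) or $G\le G_\infty$, according to which term is smaller. ∎

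Divide the nontrivial cycle lengths into $L$ *classes*: $\{2\},\dots,\{L\}$ and $\{L+1,L+2,\dots\}$.

**Lemma 7.** Fix a class, and take $n\le e^{Lr}$ independent pairs. Let $p$ be the probability that some permutation $\pi$ of $[n]$, with all its cycle lengths in the class, satisfies $\prod_iP(X_{\pi i},Y_i)\ge\prod_iP(X_i,Y_i)$. Then $p\le|\mathcal X|^ne^{-nLE(r)}$.

*Proof.* Assume $p>0$. Condition $Z=(Z_1,\dots,Z_n)$ on the event, and let $\pi=\pi(Z)$ be a witness. Pick an index $i\in[n]$ and a coordinate $t\in[L]$ uniformly and independently. Let $V$ and $V'$ be the laws of $(X_{i,t},Y_{i,t})$ and $(X_{\pi i,t},Y_{i,t})$. They have the same marginals, and $\ell(V')\ge\ell(V)>-\infty$. Moreover,
$$\log(1/p)=-nL\,\ell(V)-H(Z),\qquad H(Z)\le nLH(V).\tag{5}$$
We will also use $H(Z)\le H(\pi)+H(Z|\pi)$.

Suppose the class is $\{K\}$. There are at most $n^{n(1-1/K)}$ permitted permutations, as one sees by starting each cycle at the least unused index. The law $Q$ of $(Z_{i,t},Z_{\pi i,t},\dots,Z_{\pi^{K-1}i,t})$ is shift invariant. Subadditivity over cycles and coordinates, followed by concavity, gives $H(Z|\pi)\le nLH(Q)/K$. So $H(Z)\le nLh$, and Lemma 6 finishes this case.

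In the last class, there are at most $n$ pairs consisting of a cycle and a coordinate. Apply the chain rule along each of them, paying $\log|\mathcal X|$ for the first letter. Concavity of conditional entropy gives
$$H(Z|\pi)\le n\log|\mathcal X|+nL\big[H_V(\mathsf Y|\mathsf X)+H_{V'}(\mathsf X|\mathsf Y)\big].$$
The bracket equals $H(V)-I(V')$. Since $H(\pi)\le nLr$, (5) yields
$$\log(1/p)\ge nL\big[D(V)+(I(V')-r)_+\big]-n\log|\mathcal X|.$$
If $I(V')\ge I(V)$, this bracket is at least $D(V)+(I(V)-r)_+$. Otherwise $H(V')>H(V)$, so $D(V')\le D(V)$, and the bracket is at least $D(V')+(I(V')-r)_+$. Both quantities are at least $E(r)$. ∎

**Proof of Theorem 1(a).** If $N\ge k$, some likelihood-maximizing permutation moves $m\ge k$ indices. On any union of its cycles, its likelihood is at least that of the identity.

There are at most $(eM/m)^mL^m$ ways to choose the moved indices and assign each to a class. Different classes involve disjoint, hence independent, sets of pairs. Applying Lemma 7 to each class with $r=(\log m)/L$ gives
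$$\mathbb P(N\ge k)\le\sum_{m\ge k}\Big(e|\mathcal X|LM\,e^{-LG((\log m)/L)}\Big)^m\le\sum_{m\ge k}\theta^m,$$
because $G$ is nondecreasing. ∎

Since $G$ is continuous, this also proves the upper bound in Theorem 1(b).

## 4. The lower bounds

For part (b) we distinguish three cases.

- **Case A:** $r<r_1$.
- **Case B:** $r\ge r_1$, and some minimizer $V$ in the definition of $G_\infty(r)$ has $I(V)\le r$.
- **Case C:** $r\ge r_1$, and every minimizer has $I(V)>r$.

In Cases A and B the bound will hold for every reordering. Case C occurs only when $G(r)=\psi_\infty$. Part (c) is proved along the way.

### 4.1 Transpositions

Choose symmetric types $Q_L\to Q^*$ with denominator $L$. To do so, round every mass down and put the remainder on one point $(x,y,x,y)$ with $P(x,y)>0$. Let $V_L=V_{Q_L}$. Since $H_P(\mathsf X|\mathsf Y)>0$, we have $Q_L(\mathsf X_1\ne\mathsf X_2)>0$ for large $L$.

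Form a graph on the indices $i$ for which $Z_i$ has type $V_L$. Join $i\ne j$ if $(X_i,Y_j)$ or $(X_j,Y_i)$ has type $V_L$. Call $\{i,j\}$ a *link* if $(Z_i,Z_j)$ has type $Q_L$. A link is *isolated* if it is a connected component of the graph.

**Lemma 8.** Suppose $\psi_2+r/2<R'<D(V^*)+I(V^*)$. For some $c>0$, a system of $M'=\lceil e^{LR'}\rceil$ pairs has whp at least $e^{L(r+c)}$ isolated links.

*Proof.* A pair has type $V_L$ with probability $p=e^{-L(D(V^*)+o(1))}$. By (2), two given indices form a link with probability $q=e^{-L(2\psi_2+o(1))}$. The expected number of links is $\mu=\binom{M'}2q$, whose exponent $2(R'-\psi_2)$ exceeds $r$.

Given any $Z_i$ of type $V_L$, a fresh pair links to it with probability $q/p$. So the variance of the number of links is at most $\mu+M'^3q^2/p$. This is $o(\mu^2)$, because $R'>\psi_2\ge D(V^*)$ implies $M'p\to\infty$.

A given link fails to be isolated with conditional probability at most $4M'pe^{-L(I(V^*)+o(1))}=o(1)$. Chebyshev's and Markov's inequalities finish the proof. ∎

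Exchanging $X_i$ and $X_j$ on an isolated link preserves the observation, the probability of the configuration, and the set of isolated links. So the configurations with at least $t$ isolated links split into families of $2^t$ equiprobable members, obtained by orienting the first $t$ such links. The decoder's output is constant on each family. The $2t$ fragment values on these links are distinct: within a link by the choice of $Q_L$, and across links by isolation.

**Proof of (c) for $r<r_1$.** By Lemma 5(iv), we can apply Lemma 8 to the first $M'$ pairs with some $R'<R$. Take $t=3k$. Within a family, the $t$ links contain errors independently, each with probability at least $1/2$. Hence $N\ge k$ whp. ∎

**Proof of (b) in Case A.** Put $t=\lceil k/2\rceil$ and fix a reordering. We first show that every family has a member with $N\ge2t$. Consider a link $\{i,j\}$ with values $a,b$.

Suppose $\hat X_i=\hat X_j=a$. In either orientation, the position holding $b$ is wrong and uses up a copy of $a$. Since the output is a rearrangement, some position holding $a$ is also wrong. The same argument applies if $\hat X_i=\hat X_j=b$. In every other case, one of the two orientations makes both $i$ and $j$ wrong.

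So in some member, each of the $2t$ distinct values is held by a wrong position. Therefore
$$\mathbb P(N\ge k)\ge2^{-t}\,\mathbb P(\text{there are at least $t$ isolated links}).$$

Take $R'$ slightly larger than $G(r)=\psi_2+r/2$, as Lemma 5(iv) permits. Then $M'>M$. Realize our system as a uniformly random $M$-subset of a system of $M'$ pairs. The larger system has $t$ isolated links whp. All their indices are retained with probability
$$\binom M{2t}\Big/\binom{M'}{2t}\ge\Big(\frac M{eM'}\Big)^{2t},$$
and the links then remain isolated. Thus $\mathbb P(N\ge k)\ge e^{-kL(R'-R+o(1))}$. Let $R'\downarrow G(r)$. ∎

### 4.2 Many pairs of one type

The next lemma is a Fano-type inequality for the unordered observation. It is used again for Theorem 4.

Fix a joint type $V$. Let $T_X$ be the type class of $V_X$. For $y$ of type $V_Y$, let $T(y)$ be the set of $x$ for which $(x,y)$ has type $V$, and let $a=|T(y)|$.

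**Lemma 9.** Take $n$ independent pairs, uniform on the type class of $V$. For each $y$ and each $\hat x\in\mathcal X^L$, let $B(y,\hat x)\subseteq T(y)$ have size at most $\rho a$. Put
$$d=a\min(1,n/|T_X|),\qquad d'=1+L\log|\mathcal X|+2\rho d .$$
If $d'<d$, then every decoder satisfies
$$\frac1n\sum_i\mathbb P\big(X_i\in B(Y_i,\hat X_i)\big)\le\frac6{\log(d/d')}.$$

*Proof.* Let $O$ be the observation. The multiset takes at most $\binom{|T_X|+n}{n}\le(2ea/d)^n$ values. The entropy of the fragments given the references is $n\log a$. Hence
$$\sum_iH(X_i|O)\ge n\log\frac d{2e}.\tag{6}$$

Let $n_i$ be the number of distinct observed fragments in $T(Y_i)$. Let $n_i'$ be the maximum over $\hat x$ of the number of distinct observed fragments in $B(Y_i,\hat x)$. We claim that $\mathbb En_i\le1+d$ and $\mathbb En_i'\le d'$.

If $n\ge|T_X|$, this follows from the sizes of the sets. Otherwise, condition on $Y_i$. The number of $j\ne i$ with $X_j\in T(Y_i)$ has mean at most $d$. The number $b_{\hat x}$ of $j\neq i$ with $X_j\in B(Y_i,\hat x)$ is binomial with mean at most $\rho d$. So
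$$\mathbb E\max_{\hat x}b_{\hat x}\le\log\sum_{\hat x}\mathbb Ee^{b_{\hat x}}\le L\log|\mathcal X|+2\rho d,$$
which proves the claim.

Let $F_i$ be the event $X_i\in B(Y_i,\hat X_i)$, and let $p_i=\mathbb P(F_i)$. Using $\log s\le\log s_0+s/s_0$, we get
$$\begin{aligned}H(X_i|O)&\le\log2+\mathbb E[1_{F_i}\log n_i']+\mathbb E[1_{F_i^c}\log n_i]\\&\le\log2+p_i\log d'+(1-p_i)\log d+3 .\end{aligned}$$
Sum over $i$, compare with (6), and use $4+2\log2<6$. ∎

To use the lemma in the original model, condition on the set of indices of a given type and on all the other pairs. The pairs of that type are then independent and uniform on the type class. The decoder's output depends on them only through their references and their multiset of fragments.

Taking $B(y,\hat x)=\{\hat x\}\cap T(y)$ and $\rho=1/a$ gives the following consequence.

**(∗)** Let types $V_L$ converge to $V$, where $H_V(\mathsf X|\mathsf Y)>0$, and let $c>0$. Given that exactly $n\ge e^{L(I(V)+c)}$ pairs have type $V_L$, any decoder gets an expected $O(n/L)$ of them right.

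Indeed, here $d$ is exponentially large in $L$ and $d'=O(L)$. Below, $V_L$ is always chosen inside the support of $P$.

**Proof of (c) for $r\ge r_1$.** There is $V$ with $D(V)+\max(I(V),r)<R$. After mixing in a little of $P$, we may assume $H_V(\mathsf X|\mathsf Y)>0$. Whp the number of pairs of type $V_L$ is $e^{L(R-D(V)+o(1))}$. This exponent exceeds both $r$ and $I(V)$, so (∗) gives $N\ge k$ whp. ∎

**Proof of (b) in Case B.** Here $r>0$, and $D(V)+r=G(r)>R$ for some $V$ with $I(V)\le r$.

We first perturb $V$. If $I(V)=r$, choose $x$ with $V_X(x)>0$ and $V(\cdot|x)\ne V_Y$. Keep $V_{Y|X}$ fixed and replace $V_X$ by $V_X+s(1_x-V_X)$. Mutual information is strictly concave in $s$, so it is below $r$ for some arbitrarily small $s$, positive or negative. Then mix in a little of $P$.

So for any small $\epsilon>0$ we may assume
$$I(V)<r,\qquad H_V(\mathsf X|\mathsf Y)>0,\qquad R<D(V)+r<G(r)+\epsilon .$$
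Let $n=\lceil(1+\epsilon)k\rceil\le M$, and let $p=e^{-L(D(V)+o(1))}$ be the probability of type $V_L$. Then $Mp=o(k)$. Exactly $n$ pairs have this type with probability at least
$$(Mp/n)^ne^{-2Mp}\ge e^{-nL(G(r)-R+\epsilon+o(1))}.$$
Given this event, $N\ge k$ whp by (∗). Let $\epsilon\downarrow0$. ∎

### 4.3 Long cycles: proof of (b) in Case C

In Case C, a minimizer $V$ is a local, hence global, minimizer of the convex function $D+I$. So $G(r)=\psi_\infty>R$. Also $I_0:=I(W_0)>r$, since otherwise the segment from $V$ to $W_0$ would contain a minimizer with mutual information $r$.

It is not enough to produce a long cycle that competes with the truth, because ML might use only part of it. We therefore plant cycles that ML must accept or reject whole.

**Step 1: path laws.** On the component chosen in Section 2, define
$$\kappa_s(x,y)=\frac{(A^sS)(x,y)}{\lambda^{s+1/2}u(x)v(y)},\qquad W_s(x,y)=u(x)^2v(y)^2\kappa_s(x,y).$$
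Then $W_s$ is the law of the two ends of an alternating Markov chain with $2s+1$ edges, each of law $W_0$. It has marginals $u^2,v^2$, and $I(W_s)\le I_0$ by data processing.

On this component the eigenvalue $\lambda$ is simple. The singular value decomposition gives
$$\kappa_s(x,y)=1+\sum_{j\ge2}(\lambda_j/\lambda)^{s+1/2}\,\frac{u_j(x)v_j(y)}{u(x)v(y)},\qquad0\le\lambda_j<\lambda .$$
Thus $\kappa_s\to1$ geometrically. Since $I_0>0$, some $\lambda_j$ is positive. By orthogonality, the laws $W_s$ with $s\ge1$ are therefore bounded away from $W_0$.

**Step 2: the planted law.** Let $K=\lceil L^{1/4}\rceil$, $t=\lceil k/K\rceil$ and $m=Kt$. Since $r>0$, we have $m\sim k$, and so $m\le M$ for large $L$. Let $\sigma$ be a permutation of $[M]$ with $t$ cycles of length $K$ and all other points fixed. Call the moved indices *planted* and the others *outside*.

Define a law $\mu_\sigma$ under which the cycles and the outside pairs are all independent. Outside pairs have law $P^{\otimes L}$. On a cycle $C$, the $L$ coordinates are independent, each with law proportional to
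$$\prod_{i\in C}S(x_i,y_i)S(x_{\sigma i},y_i)$$
on the chosen component. The normalizing constant is $\lambda^K+\sum_{j\ge2}\lambda_j^K$.

For $a,b\in C$, call $(X_a,Y_b)$ an *edge* if $a\in\{b,\sigma b\}$. The edges form a $2K$-cycle. If its two arcs between $X_a$ and $Y_b$ have lengths $2s+1\le2s'+1$, the single-letter law of $(X_a,Y_b)$ is proportional to $W_s\kappa_{s'}$. It therefore equals $(1+O(e^{-cK}))W_s$ for some $c>0$, and $s=0$ exactly for edges. Since $Le^{-cK}\to0$, the laws of the whole words $X_a$ and $Y_b$ are $(1+o(1))u^2$ and $(1+o(1))v^2$.

Call $C$ *typical* if each of these $K^2$ pairs has joint type within $L^{-1/3}$ of its $W_s$. By Hoeffding's inequality, a given cycle is typical whp.

For a pair of joint type $U$ and any $s\geq 0$,
$$L^{-1}\log\kappa_s=D(U\|u^2\otimes v^2)-D(U\|W_s).$$
By Step 1 and Pinsker's inequality, there is a constant $c_0>0$ such that on a typical cycle, for large $L$,
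$$\begin{aligned}\log\kappa_0(X_a,Y_b)&=LI_0+O(L^{2/3})&&\text{for edges},\\ \log\kappa_0(X_a,Y_b)&\le L(I_0-c_0)&&\text{for non-edges},\\ \log\kappa_s(X_a,Y_b)&\le L(I_0+o(1))&&\text{for all pairs, uniformly in }s.\end{aligned}\tag{7}$$
Fix $0<\eta<\min(c_0,\ \psi_\infty-R,\ I_0-r)$, and put $\Theta=e^{L(I_0-\eta)}$.

**Step 3: excluding shortcuts.** For planted words $x,y$ and distinct outside indices $j_1,\dots,j_s$, define the path weight
$$\frac{S(X_{j_1},y)\,S(X_{j_2},Y_{j_1})\cdots S(x,Y_{j_s})}{\lambda^{L/2}u(x)v(y)\prod_{l}S(X_{j_l},Y_{j_l})}.$$
For $s=0$ this means $\kappa_0(x,y)$. Let $\Gamma_s(x,y)$ be the sum of these weights over $j_1,\dots,j_s$. Averaging over the outside pairs gives
$$\mathbb E\,\Gamma_s(x,y)\le(M\lambda^L)^s\kappa_s(x,y),\qquad M\lambda^L=e^{-L(\psi_\infty-R+o(1))}.\tag{8}$$

Call $C$ *bad* if it is atypical, or if $\sum_{s\ge1}\Gamma_s(X_a,Y_b)\ge\Theta$ for some $a,b\in C$. By (7), (8) and Markov's inequality, this has probability $o(1)$.

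Say that two cycles *conflict* if $\sum_{s\ge0}\Gamma_s(X_a,Y_b)\ge\Theta$ for some $a$ in one and $b$ in the other. Here $X_a$ and $Y_b$ are independent, so $\mathbb E\kappa_s(X_a,Y_b)\le2$. A conflict therefore has probability $O(K^2/\Theta)=o(1/t)$.

Call $(z,\sigma)$ *good* if $\mu_\sigma(z)>0$ and the configuration $z$ has no bad cycle and no conflict. To bound the probability of this, sample $2t$ independent cycles together with one set of $M-m$ outside pairs. The expected number of bad cycles and conflicts is $o(t)$. Deleting one cycle for each, we see that with probability at least $1/2$ some $t$ of the cycles form a good configuration. A union bound over these subsets gives
$$\mu_\sigma(\text{good})\ge\tfrac12\,4^{-t}.\tag{9}$$

**Step 4: rigidity.** *If $(z,\sigma)$ is good, every maximizer $\tau$ of $\prod_iS(x_{\tau i},y_i)$ agrees on each planted cycle either with the identity or with $\sigma$.*

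From a planted index $i$, follow $\tau$ through outside indices to the next planted index $i'$. Let $\gamma_i>0$ be the weight of this path, for the words $x_{i'},y_i$. Call $i$ *regular* if $\tau i\in\{i,\sigma i\}$. For regular $i$, we have $\log\gamma_i=LI_0+O(L^{2/3})$. For every other planted $i$, goodness and (7) give $\gamma_i<\Theta$.

If all indices of a cycle are regular, injectivity forces $\tau$ to be the identity or $\sigma$ on it. Let $B$ be the union of the remaining planted cycles. The map $i\mapsto i'$ permutes $B$. Replace $\tau$ by the identity on all $\tau$-cycles that meet $B$. The factors $u,v,\lambda$ cancel, so the objective is multiplied by
$$\prod_{i\in B}\frac{\kappa_0(x_i,y_i)}{\gamma_i}.$$
Each planted cycle in $B$ contributes at least $\exp\{\eta L-O(KL^{2/3})\}>1$. Hence $B$ is empty, which proves the claim.

Also, $x_i\ne x_{\sigma i}$ for every planted $i$. Otherwise the non-edge $(x_i,y_{\sigma i})$ would have the weight of an edge, contrary to (7).

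**Step 5: counting.** Let $(z,\sigma)$ be good. On each planted cycle, the ML output is one of the two arrangements $(x_i)$ and $(x_{\sigma i})$. Define $z'$ by making the *other* arrangement the true one on every planted cycle. Then $z'$ has the same observation as $z$, and it has $N\ge m\ge k$. By the first line of (7),
$$\mathbb P(z')\ge e^{-O(mL^{2/3})}\prod_{i\in[M]}S(x_i,y_i)S(x_{\sigma i},y_i)\ge e^{-O(mL^{2/3})}\lambda^{mL}\mu_\sigma(z).$$

Each $z'$ arises from at most $(2M)^t$ good pairs. To see this, fix a permutation $\tau'$ that produces the ML output from $z'$. By Step 4, after relabelling the fragments, $\tau'$ equals $\sigma$ on the unchanged cycles and $\sigma^{-1}$ on the changed ones. So $(z,\sigma)$ is determined by $t$ cycles of $\tau'$ and $t$ bits.

The number of choices of $\sigma$ is
$$\frac{M!}{(M-m)!\,K^t\,t!}\ge(M/e)^mM^{-t}.$$
Summing over good pairs and using (9),
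$$\mathbb P(N\ge k)\ge\tfrac12(8M^2)^{-t}\,e^{-O(mL^{2/3})}\,(M\lambda^L/e)^m=e^{-kL(\psi_\infty-R+o(1))},$$
because $t\log M=o(kL)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 4

Here $R>I(P)$. Let $U_i$ be the joint type of $(\hat X_i,Y_i)$. "For most $i$" means that the fraction of exceptions tends to zero in probability. Fix $\epsilon>0$.

**Step 1.** *For every decoder and for most $i$, we have $\hat X_i\ne X_i$ and $|\Delta(X_i,\hat X_i)-\bar\Delta(U_i)|\le\epsilon$.*

Fix words $\hat x,y$ of joint type $U$, and draw $X$ from $P(\cdot|y)$. By Hoeffding's inequality, $|\Delta(X,\hat x)-\bar\Delta(U)|>\epsilon$ has probability at most $2e^{-2cL}$ for some $c=c(\epsilon)>0$.

After decreasing $c$, most pairs $Z_i$ have a type $V$ with
$$D(V)\le c,\qquad I(V)\le R-c,\qquad H_V(\mathsf X|\mathsf Y)\ge c .$$
We may also discard the types that occur fewer than $M/(L+1)^{|\mathcal X||\mathcal Y|+1}$ times, since together they cover $o(M)$ indices.

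For a remaining type, let $B(y,\hat x)$ consist of those $x\in T(y)$ with $x=\hat x$ or $|\Delta(x,\hat x)-\bar\Delta(U)|>\epsilon$. The law $P(\cdot|y)$ is constant on $T(y)$ and gives it mass at least $e^{-cL-o(L)}$. So Lemma 9 applies with $\rho\le e^{-cL+o(L)}$ and $d\ge e^{cL-o(L)}$. The expected fraction of exceptions is $O(1/L)$, uniformly over these types. This proves Step 1 and part (a).

**Step 2.** *For every reordering and for most $i$, the type $U_i$ is within $\epsilon$ of $\Pi_R$.*

Fix $\epsilon'>0$. Most $X_i$ and most $Y_i$ have types within $\epsilon'$ of $P_X$ and $P_Y$. The same holds for the $\hat X_i$, since they are a rearrangement of the $X_i$.

For fixed $i$, the probability that some $(X_j,Y_i)$ with $j\ne i$ has empirical mutual information above $R+\epsilon'$ is at most $Me^{-L(R+\epsilon'-o(1))}=o(1)$. For $j=i$, the empirical mutual information converges in probability to $I(P)<R$. Hence $I(U_i)\le R+\epsilon'$ for most $i$. For small $\epsilon'$, compactness gives the claim.

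Steps 1 and 2 prove part (b).

**Step 3.** *For every $U\in\Pi_R$, there is a polynomial-time reordering with $U_i$ within $\epsilon$ of $U$ for most $i$.*

Mutual information is convex on couplings with fixed marginals. By mixing in a little of $P_X\otimes P_Y$, we may therefore assume $I(U)<R$. We may also decrease $\epsilon$.

Join an observed fragment to a position if its joint type with that position's reference is within $\epsilon$ of $U$. The decoder finds a maximum matching in this bipartite graph and completes it arbitrarily.

Let $f(x,y)=U(x,y)/(P_X(x)P_Y(y))$ for word pairs whose type is within $\epsilon$ of $U$, and let $f=0$ otherwise. For small $\epsilon$, we have $\max f=o(M)$. Give each pair $(i,j)$ with $i\ne j$ the weight $f(X_j,Y_i)/(M-1)$.

Given $Y_i$, the $i$th row sum has mean at most $1$ and variance at most $\max f/(M-1)=o(1)$. Its unconditional mean tends to $1$ by the law of large numbers under $U$. So each row sum converges to $1$ in $L^1$. The same holds for the column sums, by conditioning on $X_j$.

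Scale down the rows whose sums exceed $1$, and then do the same for the columns. This leaves a fractional matching of expected total weight $M-o(M)$. The bipartite matching polytope is integral, so the maximum matching has expected size $M-o(M)$.

Steps 1 and 3 prove part (c).

**Step 4.** If $P>0$, then $\ell$ is bounded and continuous, and ML maximizes $\sum_i\ell(U_i)$. By Step 3, applied with arbitrarily small $\epsilon$, ML satisfies
$$M^{-1}\sum_i\ell(U_i)\ge\ell(U_R)-o(1)$$
in probability. By Step 2, most $U_i$ lie in any fixed neighbourhood of $\Pi_R$. Since $U_R$ is the unique maximizer of $\ell$ on the compact set $\Pi_R$, most $U_i$ must lie in any fixed neighbourhood of $U_R$. Step 1 now gives part (d). ∎

## 6. Remaining questions

We have not treated the critical cases $G(r)=R$, $R=I(P)$ and $\delta=\delta^*(R)$, or the decay rate of $\mathsf{FP}(\delta,\xi)$ for $\delta>0$. When $G(r)=\psi_\infty$, the exponent is proved exact for ML, the decoder studied in [1]. We do not claim that ML is optimal among all reorderings in that case.
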